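# A short proof of the convergence or generic divergence of Birkhoff normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Pérez-Marco's theorem: for a fixed non-resonant quadratic part, the Birkhoff normal form either converges for every analytic hamiltonian or diverges for a generic one, and so does the normalization. The proof uses a scaling symmetry and the mean of $\log|p|$ over a real cube. It needs no Green function and no Bernstein–Walsh lemma, and it treats real and complex families of any dimension together.*

## Introduction

Let $H=H_2+H_3+\cdots$ be a real or complex analytic hamiltonian in the variables $x_1,\dots,x_n,y_1,\dots,y_n$, with $H_l$ homogeneous of degree $l$. The linear part at $0$ of the system
$$\dot x=H_y,\qquad \dot y=-H_x$$
has eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$. We assume that $H_2$ is *non-resonant*, meaning that $\lambda_1,\dots,\lambda_n$ are linearly independent over $\mathbf Z$. A formal canonical transformation, the *normalization*, then turns $H$ into a series in $n$ quadratic actions, the *Birkhoff normal form*. As in [Si-Mo] and [PM], the normalization is made unique by a side condition, recalled in section 1.

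C. L. Siegel [Si] proved the generic divergence of the normalization at an elliptic point. H. Eliasson asked whether the normal form itself can diverge. R. Pérez-Marco [PM] showed that one divergent example would force generic divergence. Examples were later given by X. Gong [Go], R. Krikorian [Kr] and B. Fayad [Fa].

To state the theorem, let $\mathcal H$ be the Banach space of hamiltonians that are holomorphic and bounded on a fixed ball around $0\in\mathbf C^{2n}$, with real coefficients in the real case. Any other Banach or Fréchet space of hamiltonians with continuous Taylor coefficients would do. Let $\mathcal H_Q$ be the affine subspace on which $H_2$ is a fixed non-resonant form with matrix $Q$. A property is *generic* if it holds outside a countable union of closed nowhere dense sets. A subset of $\mathbf C^m$ is *pluripolar* if some plurisubharmonic function $u\not\equiv-\infty$ on $\mathbf C^m$ equals $-\infty$ on it. The definition of $\Gamma$-capacity is in section 2.

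**Theorem 1 (Pérez-Marco).** *Let $f(H)$ denote either the Birkhoff normal form of $H$ or its normalization.*

*(i) If $f(H_0)$ diverges for some $H_0\in\mathcal H_Q$, then $f(H)$ diverges for generic $H\in\mathcal H_Q$.*

*(ii) Let $V\subset\mathcal H_Q$ be a finite dimensional affine subspace, and suppose that $f(H)$ does not converge for all $H\in V$. If $V$ is complex, the set of $H\in V$ with $f(H)$ convergent is pluripolar and has $\Gamma$-capacity $0$. If $V$ is real, this set has Lebesgue measure $0$ in $V$ and is pluripolar in the complexification of $V$.*

In particular, on a real line the exceptional set has logarithmic capacity $0$.

The proof in [PM], which develops an idea of Y. Ilyashenko [Il], has two parts. First, inductions through the normalization procedure show that the coefficients of order $l$ of $f(H)$ are polynomials in $H$ of degree at most $l$. Second, convergence is spread from a compact set of positive capacity to a whole complex line, using the Green function of that set and Bernstein's lemma. Two lemmas of L. I. Ronkin [Ro] then pass to higher dimension and to the real case. The later versions of the argument that we know ([Kr], [CSSW], [CSW], [Ch]) also go through the Bernstein–Walsh lemma.

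The abstract statement behind the second part belongs to the theory of convergence sets of P. Lelong [Le], N. Levenberg and R. Molzon [L-M], and J. Ribón [Ri]. D. Ma and T. Neelon ([M-N], section 4) derive it in a few lines, but they quote Bernstein's inequality in $\mathbf C^m$ and use the theorem that compact sets of zero capacity in $\mathbf C^m$ are pluripolar.

We keep the division into two parts and simplify both.

- The degree bound is read off from the symmetry $H(z)\mapsto\rho^{-2}H(\rho z)$. No degrees have to be followed through the recursion.
- We never estimate a polynomial by its values on the unknown convergence set, which is the step that calls for capacities and Green functions. We use the mean of $\log|p|$ over the fixed cube $[0,1]^m$, and the required estimate follows from the triangle inequality. If these means grow at most linearly with the order, every series in the family converges. Otherwise one explicit plurisubharmonic function is $-\infty$ on the convergence set and is integrable on the cube. This gives the complex and the real conclusions at once.

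The ingredients have earlier sources. Measuring a polynomial by the mean of $\log|p|$, and estimating it one root and one variable at a time, is the method of K. Mahler [Ma] on the torus. H. Alexander [Al] used such means on the sphere to characterize pluripolar sets. Series $\sum 2^{-i}u_i$ are the usual way to prove pluripolarity ([Sic], [Kl] section 5.2). The weighted homogeneity of the normal form is known; D. Treschev ([Tr], theorem 2) proves a finer version by induction. The deduction of (i) from (ii) is that of [PM]. What we contribute is the combination, which proves the whole theorem from scratch.

The same argument gives the alternative for first integrals. Universal formal first integrals are defined in section 1.

**Theorem 2 (Pérez-Marco).** *Both assertions of theorem 1 hold when $f(H)$ is a universal formal first integral.*

Theorem 2 of [PM] also contains an assertion on the number of independent convergent integrals, which we do not discuss.

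## 1) Normal form and first integrals under scaling.

### a) Normal form.

We make a complex linear symplectic change of variables, depending only on $Q$, so that $H_2=\sum_k\lambda_kx_ky_k$ ([Bi], section III.7). This change acts linearly on the coefficients of each $H_l$ and does not affect convergence. For real $H$, the real normal form and normalization are recovered by undoing it. In this section $H_3,H_4,\dots$ are arbitrary complex homogeneous polynomials.

We recall the classical construction ([Si-Mo], section 30). Let $S=S_3+S_4+\cdots$ be a formal series in $(x,\eta)$. The generating function $x\cdot\eta+S(x,\eta)$ defines a canonical transformation $(x,y)=T(\xi,\eta)$, $T=(\varphi,\psi)$, by
$$\varphi=\xi-S_\eta(\varphi,\eta),\qquad \psi=\eta+S_x(\varphi,\eta).\tag{1}$$
Put
$$K=H\circ T,\qquad \Phi=\xi\cdot\psi-\eta\cdot\varphi.\tag{2}$$
Call a monomial $\xi^\alpha\eta^\beta$ *resonant* if $\alpha=\beta$. By definition, $T$ is the normalization and $K$ is the Birkhoff normal form when
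$$K\text{ contains only resonant monomials, and }\Phi\text{ contains none.}\tag{3}$$

**Existence and uniqueness.** Write $T_r$ for the part of $T$ of degree $r$. Solving (1) by iteration gives $T_1=\mathrm{id}$ and, for $l\ge3$,
$$T_{l-1}=(-S_{l,\eta},\,S_{l,x})(\xi,\eta)+\text{terms polynomial in }S_3,\dots,S_{l-1}.$$
We have $K_2=H_2$ and $\Phi_2=0$. In degree $l\geq 3$, the expressions (2) involve only $T_1,\dots,T_{l-1}$. The last of these appears only in $H_2\circ T$ and in $\Phi$, multiplied by $T_1$. Hence, using Euler's identity for the second formula,
$$K_l=\sum_k\lambda_k(\xi_k\partial_{\xi_k}-\eta_k\partial_{\eta_k})S_l(\xi,\eta)+A_l,\qquad \Phi_l=l\,S_l(\xi,\eta)+B_l,$$
where $A_l$ and $B_l$ depend polynomially on $S_3,\dots,S_{l-1},H_3,\dots,H_l$.

The operator in the first formula multiplies $\xi^\alpha\eta^\beta$ by $\lambda\cdot(\alpha-\beta)$, which vanishes exactly when $\alpha=\beta$. So the condition on $K_l$ fixes the non-resonant coefficients of $S_l$, and the condition on $\Phi_l$ fixes the resonant ones. We divide only by nonzero constants. Thus (1)–(3) have a unique solution, and each coefficient of $S$, $T$ and $K$ is a polynomial in finitely many coefficients of $H_3,H_4,\dots$

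**Scaling.** Let $\rho\in\mathbf C^*$, and let $z$ stand for the $2n$ variables. Replace $T$ by $\rho^{-1}T(\rho z)$, and replace each series $G$ among $H,S,K,\Phi$ by $\rho^{-2}G(\rho z)$. This preserves $H_2$ and the conditions (1)–(3). By uniqueness, multiplying every $H_j$ by $\rho^{j-2}$ multiplies $K_l$ by $\rho^{l-2}$ and $T_l$ by $\rho^{l-1}$.

Under this operation a monomial of degree $r$ in the coefficients of $H_3,H_4,\dots$ is multiplied by $\rho^e$ with $e\ge r$, because $j-2\geq1$. So it can occur in $K_l$ only if $r\le l-2$, and in $T_l$ only if $r\le l-1$.

Call a formal series or formal map $f(H)$ *admissible* if each of its coefficients of order $l$ is a polynomial of degree at most $l$ in finitely many Taylor coefficients of $H$. We have proved:

**Proposition 1.1.** *The Birkhoff normal form and the normalization are admissible.*

### b) First integrals.

Following [PM], a *universal formal first integral* is a series
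$$P(H)=F(\xi_1\eta_1,\dots,\xi_n\eta_n),\qquad(\xi,\eta)=T^{-1}(x,y),$$
where the formal series $F$ does not depend on $H$.

The coefficients of $T^{-1}$ are polynomials in those of $T$, and $T^{-1}$ obeys the same scaling law as $T$. So $T^{-1}$ is admissible. Linear combinations and products of admissible series are admissible, and each coefficient of $P(H)$ involves only finitely many terms of $F$. This gives:

**Corollary 1.2.** *Universal formal first integrals are admissible.*

## 2) Proof of the theorems.

### a) Logarithmic means.

**An inequality for polynomials.** Let $I=[0,1]^m\subset\mathbf R^m$, with Lebesgue measure. For $t\in\mathbf C^m$ put
$$w(t)=\sum_{k=1}^m\big(3+\log(1+|t_k|)\big).$$

**Lemma 2.1.** *If $p$ is a polynomial on $\mathbf C^m$ of degree at most $d$, then for all $t\in\mathbf C^m$,*
$$\log|p(t)|\le\int_I\log|p(s)|\,ds+d\,w(t).$$
*In particular the integral is finite when $p\ne0$.*

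**Proof.** Let $m=1$. For $a,t\in\mathbf C$ and $s\in[0,1]$, $s\neq a$,
$$|t-a|\le 1+|t|+|s-a|\le|s-a|\,\big(1+|t|\big)\Big(1+\frac1{|s-a|}\Big).$$
Take logarithms and integrate in $s$. The last factor can only increase when $a$ is moved to the nearest point of $[0,1]$, so it contributes at most
$$2\int_0^1\log(1+1/r)\,dr=4\log2<3.$$
This proves the inequality for $p(t)=t-a$. It is clear for constants, including $0$, and it follows for every $p$ by factorization.

For $m>1$, apply the case $m=1$ to each variable in turn. Fubini's theorem applies because $\log|p|$ is bounded above on compact sets. $\diamondsuit$

**The alternative.** We use two basic properties of plurisubharmonic functions, among which we count the constant $-\infty$. The function $\log|p|$ is plurisubharmonic, and the class is closed under positive linear combinations and decreasing limits.

**Proposition 2.2.** *Let $p_1,p_2,\dots$ be polynomials on $\mathbf C^m$ with $\deg p_i\le d_i$ and $d_i\ge1$. Let*
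$$E=\Big\{t\in\mathbf C^m:\ \sup_i|p_i(t)|^{1/d_i}<+\infty\Big\}.$$
*If $E\ne\mathbf C^m$, then $E$ is pluripolar and $E\cap\mathbf R^m$ has Lebesgue measure $0$ in $\mathbf R^m$.*

**Proof.** Discard the zero polynomials and write
$$\frac1{d_i}\log|p_i|=M_i+u_i,\qquad M_i=\frac1{d_i}\int_I\log|p_i|.$$
Then $\int_Iu_i=0$, and $u_i\le w$ by lemma 2.1. If the $M_i$ were bounded above, we would have $E=\mathbf C^m$. So, after passing to a subsequence, $M_i\ge2^i$. Put
$$u=\sum_{i\ge1}2^{-i}u_i .$$

On a ball where $w\le C$, the function $u$ is the decreasing limit of the plurisubharmonic functions $C+\sum_{i\le N}2^{-i}(u_i-C)$. Hence $u$ is plurisubharmonic, and $\int_Iu=0$ by monotone convergence. In particular $u$ is finite almost everywhere on $I$.

If $t\in E$, there is a constant $C_t$ with $u_i(t)\le C_t-2^i$ for all $i$, so $u(t)=-\infty$. Thus $E$ is pluripolar and $E\cap I$ has measure $0$. Applying this to the polynomials $p_i(t+b)$, $b\in\mathbf Z^m$, covers the other unit cubes of $\mathbf R^m$. $\diamondsuit$

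**$\Gamma$-capacity.** This paragraph only translates pluripolarity into the language of [Ro]. For $E\subset\mathbf C^m$, let $\Gamma(E)$ be the set of $t'\in\mathbf C^{m-1}$ whose fibre $\{\tau\in\mathbf C:(t',\tau)\in E\}$ has positive logarithmic capacity. The *$\Gamma$-capacity* of $E$ is the supremum, over unitary maps $U$, of the capacity of the planar set obtained by applying $\Gamma$ to $U(E)$ $m-1$ times.

The next lemma is well known. It rests on the fact that a subharmonic function $u\not\equiv-\infty$ on $\mathbf C$ equals $-\infty$ only on a set of capacity $0$ ([Ra], theorem 3.5.1).

**Lemma 2.3.** *A pluripolar set has $\Gamma$-capacity $0$.*

**Proof.** For $m=1$ this is the fact just quoted. Unitary maps preserve pluripolarity, so it is enough to show that $\Gamma$ does too. Let $u$ be plurisubharmonic, with $u=-\infty$ on $E$ and $u(b',b_m)>-\infty$. If $t'\in\Gamma(E)$, the same fact gives $u(t',\cdot)\equiv-\infty$. So the plurisubharmonic function $u(\cdot,b_m)$ is $-\infty$ on $\Gamma(E)$ and finite at $b'$. $\diamondsuit$

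### b) Proof of theorem 1.

List the coefficients of positive order of all components of $f(H)$ as $c_1(H),c_2(H),\dots$, and let $d_i$ be the order of $c_i$. By Cauchy's estimates and comparison with a geometric series,
$$f(H)\text{ converges}\iff\sup_i|c_i(H)|^{1/d_i}<+\infty.\tag{4}$$

For (ii), choose an affine parametrization $t\mapsto H^t$ of $V$ by $\mathbf C^m$ or $\mathbf R^m$. By proposition 1.1, $p_i(t)=c_i(H^t)$ is a polynomial of degree at most $d_i$, which we regard as a polynomial on $\mathbf C^m$ in both cases. Let $E$ be the set of proposition 2.2. By (4), the set of parameters with $f(H^t)$ convergent is $E$ in the complex case and $E\cap\mathbf R^m$ in the real case. By hypothesis $E\ne\mathbf C^m$. Proposition 2.2 and lemma 2.3 now give (ii).

For (i), note that by (4) the hamiltonians with $f(H)$ convergent form the union of the closed sets
$$F_N=\{H\in\mathcal H_Q:\ |c_i(H)|\le N^{d_i}\text{ for all }i\},\qquad N=1,2,\dots$$
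Suppose that some $F_N$ has an interior point $G$, and take $H^t=G+t(H_0-G)$. The corresponding set $E\subset\mathbf C$ contains a real interval around $0$ and omits $t=1$. This contradicts proposition 2.2. So every $F_N$ is nowhere dense. $\diamondsuit$

### c) Proof of theorem 2.

The proof of theorem 1 used only the admissibility of $f(H)$. For universal formal first integrals this is corollary 1.2. $\diamondsuit$

In both theorems, (ii) also holds in the parameter space of a family $H^t$ that is polynomial in $t$ of degree $q\geq1$: replace $d_i$ by $qd_i$.
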